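\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\textbf{Remark}}
\numberwithin{equation}{thm}
\newcommand{\newpara}{\noindent\refstepcounter{thm}{\bf(\thethm)\;}}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\vp}{\varphi}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dgf}[1]{\langle #1\rangle}

\begin{document}
\title{\textbf{Minimal Weakly Isotropic Forms\\ of Arbitrary Dimension}}
\author{Claude}
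\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $w$-invariant of a real field is the supremum of the dimensions of its minimal weakly isotropic quadratic forms. No field with $w$-invariant larger than $3$ was known. We prove that every integer $n\ge 2$, and also $\infty$, is a $w$-invariant. More precisely, for non-pythagorean real fields the only constraint on the $w$-invariant and the Pythagoras number $p$ is $2\le w\le p$. We also show that a real function field in $d\ge 2$ variables, over any base field, has $w$-invariant greater than $d/2$. The lower bounds come from the mod $2$ cohomology of real projective spaces.
\end{abstract}

\medskip

\noindent {\bf MSC classification 2020:} 11E10, 11E04, 12D15, 14P25

\section{Introduction}

Let $K$ be a (formally) real field. A quadratic form $\vp$ over $K$ is \emph{weakly isotropic} if some multiple $m\times\vp=\vp\bot\cdots\bot\vp$ is isotropic. By the theorem of Br\"ocker and Prestel (\cite{Bro74}, \cite{Pre73}), this property can be tested on the orderings and the valuations of $K$. An isotropic form contains a hyperbolic plane, so isotropy is always visible on a subform of dimension $2$. One would like to know how large a subform must be in order to exhibit weak isotropy.

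This problem was taken up by Becher in \cite{Bec06}. An anisotropic form is \emph{minimal weakly isotropic} if it is weakly isotropic and none of its proper subforms is. The \emph{$w$-invariant} $w(K)$ is the supremum of the dimensions of these forms. It is closely tied to the \emph{Pythagoras number} $p(K)$, the least $m\le\infty$ such that every sum of squares in $K$ is a sum of $m$ squares. Concerning the values of the two invariants, the situation has been as follows:

\begin{enumerate}
\item If $p(K)=1$, every weakly isotropic form is isotropic. Otherwise an elementary argument gives $2\le w(K)\le p(K)$ (see Lemma~\ref{2p3}).
\item (Hoffmann, \cite{Hof99}) Every positive integer is the Pythagoras number of a real field.
\item Archita and Becher recently returned to the $w$-invariant in their work on decompositions of torsion forms. They regard it as plausible that it takes arbitrarily large or infinite values, but point out that there is no confirmed example with $w(K)>3$ (\cite[\S\,2]{AB26}).
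\end{enumerate}

In this paper we determine the possible values of the $w$-invariant. For every $n\ge 2$, the generic symmetric $n\times n$ matrix of trace zero defines a minimal weakly isotropic form over a rational function field over $\Q$ (Corollary~\ref{3p6}). Such forms are in fact ubiquitous: if $K$ is real and finitely generated of transcendence degree $d\ge 2$ over some subfield, then $w(K)\ge\lfloor d/2\rfloor+1$ (Theorem~\ref{4p1}). Our main result is that for all $n,m$ with $2\le n\le m\le\infty$ there is a real field $K$ with
\[
w(K)=n\qquad\text{and}\qquad p(K)=m
\]
(Theorem~\ref{6p3}).

The lower bounds are topological. Where a family of real symmetric matrices has exactly one positive eigenvalue, the positive eigenline defines a class $\omega$ in mod $2$ cohomology. A weakly isotropic hyperplane would force $\omega$ to satisfy a monic equation of degree $n-1$ whose coefficients are defined on the whole parameter space. Such an equation can be pushed forward along blow-ups, and this is why the obstruction applies to forms over a function field.

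Several ingredients have well known predecessors. Dai, Lam and Peng \cite{DLP80} used the Borsuk--Ulam theorem to study sums of squares in rings. To prescribe the invariants we use a tower of function fields of quadrics, a method due to Merkurjev \cite{Mer91}, and our control of the Pythagoras number follows \cite{Hof99}. The point to be proved is that the topological obstruction survives in the tower. For this we study families of real quadrics with varying signature (Proposition~\ref{5p3}); the use of the inertia indices in such questions is familiar from the work of Agrachev and Lerario \cite{AL12}.

\

\noindent {\bf Notation.} All fields have characteristic $0$. Quadratic forms are nondegenerate unless they are given by a matrix. By a \emph{variety} without further qualification we mean a smooth irreducible quasi-projective scheme over $\Q$. For a topological space $M$, we write $H^*(M)$ for singular cohomology and $H_*^{\BM}(M)$ for Borel--Moore homology, both with coefficients in $\Z/2$. The space of symmetric $r\times r$ matrices is denoted by $\Sym_r$.

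\section{Preliminaries on weakly isotropic forms}

\newpara\label{2p1} We use the terminology of \cite{Lam05}. Let $\vp$ be a quadratic form on a vector space $V$ over a real field $K$. A \emph{null family} of $\vp$ is a finite family of vectors $v_i\in V$, not all zero, such that $\sum_i\vp(v_i)=0$. Its \emph{rank} is the dimension of its span. Thus $\vp$ is weakly isotropic if and only if it has a null family.

\begin{lemma}\label{2p2}
Let $\vp$ be a weakly isotropic form over a real field $K$.
\begin{enumerate}
\item The form $\vp$ is minimal weakly isotropic if and only if every null family of $\vp$ has rank $\dim\vp$.
\item Suppose that $\sum_{k=1}^n\sigma_k\vp(v_k)=0$, where the $\sigma_k$ are nonzero sums of squares in $K$ and the $v_k$ are not all zero. Then $\vp$ has a null family of rank at most $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\dim\vp\ge2$ since $K$ is real. An isotropic vector is a null family of rank $1$, so both conditions imply that $\vp$ is anisotropic. In that case every subspace defines a subform, and the subform is weakly isotropic exactly when the subspace contains a null family.

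(2) Write $\sigma_k=\sum_l c_{kl}^2$ and take the family $(c_{kl}v_k)_{k,l}$.
\end{proof}

Since a null family involves only finitely many scalars, we obtain the following principle: \emph{if $K$ is a filtered union of subfields over each of which $\vp$ is defined and minimal weakly isotropic, then $\vp$ is minimal weakly isotropic over $K$.}

\begin{lemma}\label{2p3}
If $K$ is real and $p(K)\ge2$, then $2\le w(K)\le p(K)$.
\end{lemma}
\begin{proof}
If $s$ is a sum of squares but not a square, then $\dgf{1,-s}$ is minimal weakly isotropic. Now assume $m=p(K)<\infty$, and let $\vp=\dgf{a_1,\dots,a_r}$ be weakly isotropic. Then $\sum_i a_is_i=0$ for some sums of squares $s_i$, not all zero. Write $s_i=\sum_{k=1}^mc_{ik}^2$. The $m$ vectors $(c_{1k},\dots,c_{rk})$ form a null family, and we apply Lemma~\ref{2p2}\,(1).
\end{proof}

\newpara\label{2p4} For a form $\rho$ of dimension $\ge3$ over $K$, let $K(\rho)$ be the function field of its projective quadric. It is purely transcendental over $K$ if $\rho$ is isotropic. If $\rho$ is anisotropic, $i_1(\rho)$ denotes its Witt index over $K(\rho)$. We shall use three known theorems, all of them only to bound Pythagoras numbers from below.

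\begin{enumerate}
\item (Cassels, \cite{Cas64}) If $K$ is real, then $1+z_1^2+\dots+z_r^2$ is not a sum of $r$ squares in $K(z_1,\dots,z_r)$.
\item (Hoffmann, \cite[Thm.~1]{Hof95}) If $\theta$ is anisotropic and $\dim\theta\le2^r<\dim\rho$ for some $r$, then $\theta$ is anisotropic over $K(\rho)$. Such an $r$ exists whenever $\dim\rho\ge2\dim\theta$.
\item (Karpenko--Merkurjev, \cite[Thm.~4.1]{KM03}) If $\rho$ and $\theta$ are anisotropic and $\theta$ is isotropic over $K(\rho)$, then $\dim\theta>\dim\rho-i_1(\rho)$.
\end{enumerate}

\begin{lemma}[{Compare \cite{Hof99}}]\label{2p5}
Let $K$ be real, let $s\in K$ be a nonzero sum of squares, and put $\rho=m\times\dgf{1}\bot\dgf{-s}$ with $m\ge2$. Then every anisotropic form of dimension at most $m$ over $K$ is anisotropic over $K(\rho)$.
\end{lemma}
\begin{proof}
We may assume that $\rho$ is anisotropic. It is isotropic over a real closure $R$ of $K$, so $K(\rho)$ embeds in a purely transcendental extension of $R$ and is real. At every ordering of $K(\rho)$ the form $\rho$ has negative index $1$. Hence $i_1(\rho)=1$, and (\ref{2p4})\,(3) applies.
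\end{proof}

\section{A cohomological obstruction}

From now on we fix an integer $n\ge2$.

\medskip

\newpara\label{3p1} Let $X$ be a variety. The set $X(\R)$ is a manifold of dimension $\dim X$, possibly empty, in which the real points of a proper Zariski closed subset are nowhere dense. We need the following standard facts.

\begin{enumerate}
\item For every rational map from $X$ to a projective space, there is a proper birational morphism of varieties $\pi:X'\to X$ such that the induced map on $X'$ is a morphism (\cite{Hir64}).

\item Let $\pi:X'\to X$ be a proper birational morphism of varieties. For $W\subseteq X(\R)$ open, with preimage $W'\subseteq X'(\R)$, Poincar\'e duality and proper pushforward in Borel--Moore homology give maps
\[
\pi_*\,:\,H^j(W')\lra H^j(W)\,.
\]
They commute with restriction to open subsets of $W$ and satisfy the projection formula. We have $\pi_*(1)=1$, because $X'(\R)\to X(\R)$ is a homeomorphism over a dense open subset.

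\item By Baire's theorem, every nonempty open subset of $X(\R)$ contains a point which lies on none of the countably many proper Zariski closed subsets of $X$. Evaluation at such a point is an embedding $\Q(X)\hookrightarrow\R$.
\end{enumerate}

\newpara\label{3p2} Let $S\subseteq\Sym_n$ be the space of matrices of trace zero, regarded as an affine space over $\Q$. Let $U\subseteq S(\R)$ be the open set of matrices with one positive and $n-1$ negative eigenvalues, counted with multiplicity. Put $P=\PP^{n-1}(\R)$, so that $H^*(P)=(\Z/2)[h]/(h^n)$ with $h$ of degree $1$. Taking the positive eigenline defines a continuous map
\[
e\,:\,U\lra P\,.
\]
It has a section $g:P\to U$, given by $g(\ell)=n\cdot\mathrm{pr}_\ell-I_n$, where $\mathrm{pr}_\ell$ is the orthogonal projection onto the line $\ell$.

A \emph{pair} $(X,A)$ consists of a variety $X$ and a morphism $A:X\to S$. We associate with it the open set and the cohomology class
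\[
U_X=\{x\in X(\R)\mid A(x)\in U\}\,,\qquad \omega=(e\circ A)^*h\in H^1(U_X)\,,
\]
as well as the form $\vp_A$ on $\Q(X)^n$ with Gram matrix $A$. The pair is called \emph{admissible} if there are no classes $s_j\in H^j(X(\R))$, $1\le j\le n-1$, such that
\begin{equation}\label{rel}
\omega^{n-1}+s_1\omega^{n-2}+\dots+s_{n-1}=0\quad\text{in } H^{n-1}(U_X)\,.
\end{equation}
Note that the $s_j$ are required to be defined on all of $X(\R)$. If $(X,A)$ is admissible, then $U_X\neq\emptyset$, so $\Q(X)$ is real and $\vp_A$ is nondegenerate. For a morphism $Y\to X$, we keep the letter $A$ for the composite $Y\to X\to S$.

\begin{lemma}\label{3p3}
Let $(X,A)$ be a pair. Suppose that there is a continuous map $\iota:P\to U_X$ which is null-homotopic in $X(\R)$ and such that $e\circ A\circ\iota$ is homotopic to the identity. Then $(X,A)$ is admissible.
\end{lemma}
\begin{proof}
Applying $\iota^*$ to \eqref{rel} would give $h^{n-1}=0$.
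\end{proof}

\begin{lemma}\label{3p4}
Let $(X,A)$ be an admissible pair.
\begin{enumerate}
\item The pair $(X\times\A^r,A)$ is admissible for every $r$.
\item If $\pi:X'\to X$ is a proper birational morphism of varieties, then $(X',A)$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
A relation \eqref{rel} on $X\times\A^r$ restricts to one on $X\times\{0\}$. If \eqref{rel} holds on $X'$ with coefficients $s_j$, then by (\ref{3p1})\,(2) it holds on $X$ with coefficients $\pi_*s_j\in H^j(X(\R))$.
\end{proof}

\begin{thm}\label{3p5}
Let $(X,A)$ be an admissible pair and let $K=\Q(X)$. Then the restriction of $\vp_A$ to any proper subspace of $K^n$ is negative definite at some ordering of $K$. The form $\vp_A$ is minimal weakly isotropic.
\end{thm}
\begin{proof}
For the first assertion it suffices to consider a hyperplane
\[
v^\perp=\{z\in K^n\mid v_1z_1+\dots+v_nz_n=0\}\,,\qquad v\in\PP^{n-1}(K)\,.
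\]
By (\ref{3p1})\,(1) and Lemma~\ref{3p4}\,(2), we may assume that $v$ is a morphism $X\to\PP^{n-1}$.

We claim that $v(x)=e(A(x))$ for some $x\in U_X$. If not, the map
\[
(v,\,e\circ A)\,:\,U_X\lra P\times P
\]
avoids the diagonal. The class dual to the diagonal is $\sum_{j=0}^{n-1}h^j\times h^{n-1-j}$ (\cite[Thm.~11.11]{MS74}), and it vanishes on the complement of the diagonal. Pulling it back, we obtain \eqref{rel} with $s_j=v^*h^j$. These classes are defined on all of $X(\R)$, which contradicts admissibility.

At a point $x$ as in the claim, $v(x)^\perp$ is the sum of the negative eigenspaces of $A(x)$. Therefore the open set
\[
\{x\in X(\R)\mid A(x)\text{ is negative definite on }v(x)^\perp\}
\]
is nonempty. By (\ref{3p1})\,(3), one of its points defines an embedding $K\hookrightarrow\R$, and the induced ordering has the required property.

It follows that no proper subspace of $K^n$ contains a null family. On the other hand, the standard basis is a null family, because $\tr A=0$. We conclude by Lemma~\ref{2p2}\,(1).
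\end{proof}

\begin{coro}\label{3p6}
For every $n\ge2$, the generic symmetric $n\times n$ matrix of trace zero defines a minimal weakly isotropic form over $\Q(S)$ and over every purely transcendental extension of $\Q(S)$. In particular, $w\bigl(\Q(x_1,x_2,\dots)\bigr)=\infty$.
\end{coro}
\begin{proof}
Since $S(\R)$ is contractible, the pair $(S,\mathrm{id})$ is admissible by Lemma~\ref{3p3} with $\iota=g$. Now use Lemma~\ref{3p4}\,(1) and Theorem~\ref{3p5}, and pass to a filtered union.
\end{proof}

\begin{remark}\label{3p7}
Let $A$ be the generic matrix of Corollary~\ref{3p6}, and let $T\neq0$ be a symmetric matrix over $\Q(S)$ which is positive semidefinite at all orderings and satisfies $\tr(AT)=0$. Then $T$ is invertible. Indeed, diagonalization and Artin's theorem give $T=\sum_{k=1}^r\sigma_kv_kv_k^t$, where $r$ is the rank of $T$ and the $\sigma_k$ are nonzero sums of squares, and Lemma~\ref{2p2} shows that $r=n$. By contrast, over a real closed field this linear equation always has a positive semidefinite solution of rank one.
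\end{remark}

\section{Forms over real function fields}

The criterion of Lemma~\ref{3p3} can be met inside a small ball. Hence it applies to every real function field of sufficiently large transcendence degree.

\begin{thm}\label{4p1}
Let $K$ be a real field which is finitely generated of transcendence degree $d$ over a subfield $k$. If $n\ge2$ and $\PP^{n-1}(\R)$ embeds topologically in $\R^d$, then there is a minimal weakly isotropic form of dimension $n$ over $K$.

In particular, $w(K)\ge\lfloor d/2\rfloor+1$ if $d\ge2$, and $w(K)\ge4$ if $d\ge5$.
\end{thm}
\begin{proof}
Let $\iota$ be an embedding of $P$ in the closed unit ball $D\subseteq\R^d$. By the Stone--Weierstrass theorem there is a polynomial map $A:\A^d\to S$, with rational coefficients, such that $A\circ\iota$ is as close to $g$ as we wish. Choose it so that for every $\ell\in P$ the segment from $g(\ell)$ to $A(\iota(\ell))$ lies in $U$. Then $e\circ A\circ\iota$ is homotopic to $e\circ g=\mathrm{id}_P$, and $\det A$ is a nonzero polynomial.

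Next we choose elements of $K$ to substitute into $A$. Fix an ordering of $K$, let $R$ be the corresponding real closure of $k$, and let $V$ be a smooth irreducible affine $k$-scheme with function field $K$. By the Artin--Lang theorem, $V$ has an $R$-point $a$. Let $x_1,\dots,x_d\in K$ be a regular system of parameters at the closed point of $V$ underlying $a$. After shrinking $V$ around this point, they define an \'etale morphism $x:V\to\A^d_k$ with $x(a)=0$. By the semialgebraic inverse function theorem (\cite[\S\,2.9]{BCR98}), the map $V(R)\to R^d$ has a continuous semialgebraic section over a closed ball of some radius $\varepsilon>0$ around $0$. As $R$ is algebraic over $k$, we may decrease $\varepsilon$ so that it lies in $k$. Replacing $x$ by $\varepsilon^{-1}x$, we may assume $\varepsilon=1$.

Let $\vp$ be the form over $K$ with Gram matrix $A(x_1,\dots,x_d)$. For every sufficiently large finitely generated subfield $k'\subseteq k$, the scheme $V$ and the morphism $x$ descend to a smooth irreducible affine $k'$-scheme $V'$, and $K$ is the filtered union of the fields $k'(V')$. It is enough to prove that $\vp$ is minimal weakly isotropic over each $k'(V')$.

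Spread $V'$ out to a smooth morphism $X\to T$ of affine varieties, with $\Q(T)=k'$ and generic fiber $V'$, in such a way that $x$ extends to a morphism $X\to\A^d$. Let $t_0\in T(R)$ be the point given by $k'\subseteq R$. The map $x:X_{t_0}(R)\to R^d$ has a continuous semialgebraic section over the closed unit ball. Fix a formula with parameters which defines the graph of this section. The assertion that, for some point $t$ of $T$ and some values of the parameters, this formula defines a continuous section of $x:X_t\to\A^d$ over the closed unit ball is a first-order sentence in the language of ordered fields. It holds in $R$, hence in $\R$ by the Tarski--Seidenberg principle.

We thus get a continuous map $\sigma:D\to X(\R)$ with $x\circ\sigma=\mathrm{id}_D$. Lemma~\ref{3p3}, applied to $\sigma\circ\iota$, shows that $(X,A\circ x)$ is admissible. Since $\Q(X)=k'(V')$, Theorem~\ref{3p5} gives the first assertion.

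The second assertion follows because $\PP^{n-1}(\R)$ embeds in $\R^{2n-2}$ (\cite{Whi44}) and $\PP^3(\R)$ embeds in $\R^5$ (\cite{Wal65}).
\end{proof}

\section{Families of real quadrics}

To bound the $w$-invariant from above, we shall adjoin zeros of quadratic forms. In this section we find conditions under which this preserves admissibility.

\medskip

\newpara\label{5p1} Let $f:Y\to X$ be a morphism of varieties. For a subset $W\subseteq X(\R)$, write $Y_W$ for its preimage in $Y(\R)$. We say that $f$ satisfies condition $(\ast)$ if the following hold:

\begin{enumerate}
\item[(i)] For every open semialgebraic subset $W\subseteq X(\R)$, the map $f^*:H^j(W)\to H^j(Y_W)$ is bijective for $j\le n-2$ and injective for $j=n-1$.
\item[(ii)] If $W$ is a connected component of $X(\R)$, then every class in $H^{n-1}(Y_W)$ which vanishes on one fiber of $Y_W\to W$ belongs to $f^*H^{n-1}(W)$.
\end{enumerate}

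By the Serre spectral sequence, $(\ast)$ holds if $Y(\R)\to X(\R)$ is a locally trivial fibration with $(n-2)$-connected fibers.

\begin{lemma}\label{5p2}
If $(X,A)$ is admissible and $f:Y\to X$ satisfies $(\ast)$, then $(Y,A)$ is admissible.
\end{lemma}
\begin{proof}
Suppose that \eqref{rel} holds on $U_Y=Y_{U_X}$, with $s_j\in H^j(Y(\R))$. By (i), for $j\le n-2$ we have $s_j=f^*t_j$ with $t_j\in H^j(X(\R))$. The relation then shows that the restriction of $s_{n-1}$ to $U_Y$ comes from $U_X$. In particular, $s_{n-1}$ vanishes on the fibers over $U_X$.

By (ii), there is a class $t_{n-1}\in H^{n-1}(X(\R))$ such that $s_{n-1}=f^*t_{n-1}$ over each connected component of $X(\R)$ meeting $U_X$. Now the class
\[
\omega^{n-1}+t_1\omega^{n-2}+\dots+t_{n-1}\in H^{n-1}(U_X)
\]
is killed by $f^*$, so it is zero by (i). This contradicts the admissibility of $(X,A)$.
\end{proof}

In the next statement the rank and the signature may vary from point to point, so the family need not be locally trivial.

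\begin{prop}\label{5p3}
Let $X$ be a variety with $X(\R)\neq\emptyset$, and let $\Psi:X\to\PP(\Sym_N)$ be a morphism. Assume that for every $x\in X(\R)$ the matrix $\Psi(x)$ has at least $n$ positive and at least $n$ negative eigenvalues, counted with multiplicity. Then
\[
Y=\{(x,u)\in X\times\A^N\mid u^t\Psi(x)u=0\,,\ \Psi(x)u\neq0\}
\]
is a variety, and the projection $Y\to X$ satisfies $(\ast)$.
\end{prop}
\begin{proof}
The projection is smooth. Its generic fiber is irreducible, because $\Psi$ has generic rank at least $2n\ge4$. So $Y$ is a variety.

Put $E=\R^N$. Locally on $X(\R)$ we represent $\Psi$ by a continuous matrix-valued function. Let $E=E_x^+\oplus E_x^0\oplus E_x^-$ be the decomposition according to the signs of the eigenvalues of $\Psi(x)$, and let $p_x^{\pm}$ be the orthogonal projection onto $E_x^{\pm}$. The semialgebraic set
\[
\Omega=\{(x,u)\in X(\R)\times E\mid p_x^+u\neq0\text{ and }p_x^-u\neq0\}
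\]
does not depend on the representative of $\Psi$, and it contains $Y(\R)$. Let $Z$ be its complement in $X(\R)\times E$. We write $\Omega_W$ and $Z_W$ for the parts lying over $W\subseteq X(\R)$. The fiber $\Omega_x$ is homotopy equivalent, by $(p_x^+,p_x^-)$, to $(E_x^+\setminus0)\times(E_x^-\setminus0)$. Hence it is $(n-2)$-connected.

\medskip

\noindent{\bf Step 1.} \emph{The set $\Omega$ is open, and $Y(\R)$ is a fiberwise deformation retract of $\Omega$.}

For $(x,u)\in X(\R)\times E$ and $\tau\in\R$, put $u(\tau)=\exp(\tau\Psi(x))u$. If $u=\sum_\lambda u_\lambda$ is the decomposition into eigenvectors of $\Psi(x)$, then
\[
\gamma(\tau):=u(\tau)^t\,\Psi(x)\,u(\tau)=\sum_\lambda\lambda\exp(2\tau\lambda)\,\|u_\lambda\|^2\,.
\]
The function $\gamma$ takes both positive and negative values if and only if $(x,u)\in\Omega$. This shows that $\Omega$ is open.

For $(x,u)\in\Omega$ the derivative of $\gamma$ is everywhere positive. So $\gamma$ has a unique zero $\tau_0$, which depends continuously on $(x,u)$ and vanishes exactly when $(x,u)\in Y(\R)$. The maps $(x,u)\mapsto(x,u(c\tau_0))$, for $0\le c\le1$, give the deformation retraction. They are globally defined, since the product $\tau_0\Psi(x)$ is unchanged when $\Psi(x)$ is multiplied by a nonzero scalar.

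It is therefore enough to prove (i) and (ii) with $\Omega$ in place of $Y(\R)$.

\medskip

\noindent{\bf Step 2.} \emph{Proof of} (i).

Let $b=\dim X+N$. Each fiber of $Z$ is a union of two linear subspaces of $E$ of codimension at least $n$. So $Z$ is a closed semialgebraic set of dimension at most $b-n$. For $W$ open and semialgebraic, duality gives
\begin{equation}\label{dual}
H^j(W\times E,\,\Omega_W)\cong H^{\BM}_{b-j}(Z_W)\,,
\end{equation}
and this group is zero for $j<n$. Now (i) follows from the long exact sequence of the pair $(W\times E,\Omega_W)$.

\medskip

\noindent{\bf Step 3.} \emph{Let $W$ be a connected component of $X(\R)$. If $s\in H^{n-1}(\Omega_W)$ vanishes on one fiber, then it vanishes on all fibers.}

Fix $x\in W$ and let $C\subseteq E$ be the set of sums $u_++u_-$ of unit vectors $u_\pm\in E_x^{\pm}$. It is a product of two spheres and a deformation retract of $\Omega_x$. Since $C$ is compact and $\Omega$ is open, there is a ball $W_0$ around $x$ with $W_0\times C\subseteq\Omega$. The restriction of $s$ to $\{y\}\times C$, viewed in $H^{n-1}(C)$, is independent of $y\in W_0$. We claim that, after shrinking $W_0$, the restriction map
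\begin{equation}\label{restr}
H^{n-1}(\Omega_y)\lra H^{n-1}(C)
\end{equation}
is injective for all $y\in W_0$. The claim implies that the vanishing of $s$ on $\Omega_y$ is a locally constant condition on $y$, which is what we need.

Choose $\varepsilon>0$ smaller than the absolute values of all nonzero eigenvalues of $\Psi(x)$. The spectral projection of $\Psi(y)$ for the interval $(\varepsilon,\infty)$ has image in $E_y^+$, and it tends to $p_x^+$ as $y\to x$. Consequently $p_y^+u_+\to u_+$ and $p_y^-u_+\to0$, uniformly for unit vectors $u_+\in E_x^+$. The same holds with the signs exchanged. Thus, for $y$ near $x$, the formula
\[
u_++u_-\longmapsto\bigl(p_y^+(u_++cu_-)\,,\ p_y^-(cu_++u_-)\bigr)\,,\qquad 0\le c\le1\,,
\]
defines a homotopy of maps $C\to(E_y^+\setminus0)\times(E_y^-\setminus0)$. For $c=1$ the map induces \eqref{restr}. For $c=0$ it is the product of the maps obtained from the two injective linear maps $p_y^{\pm}:E_x^{\pm}\to E_y^{\pm}$.

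If $n\le r\le r'$, an injective linear map $\R^r\to\R^{r'}$ induces an injection $H^{n-1}(\R^{r'}\setminus0)\to H^{n-1}(\R^r\setminus0)$. Indeed, the first group is zero unless $r'=n$, in which case the linear map is an isomorphism. All the factors being $(n-2)$-connected, the K\"unneth formula proves the claim.

\medskip

\noindent{\bf Step 4.} \emph{Proof of} (ii).

Let $W$ and $s$ be as in Step~3, so that $s$ vanishes on all fibers. We must show that the coboundary $\delta s\in H^n(W\times E,\Omega_W)$ is zero.

Let $W'\subseteq W$ be the open subset on which $\Psi$ has its generic rank. There the projections $p_x^{\pm}$ are continuous for any local representative of $\Psi$, so $\Omega_{W'}\to W'$ is a locally trivial fibration with $(n-2)$-connected fibers. By the Serre spectral sequence, the restriction of $s$ to $\Omega_{W'}$ comes from $W'$. Hence $\delta s$ lies in the kernel of
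\[
H^n(W\times E,\,\Omega_W)\lra H^n(W'\times E,\,\Omega_{W'})\,.
\]
By \eqref{dual} and the localization sequence, this kernel is a quotient of $H^{\BM}_{b-n}(Z_{W\setminus W'})$. As $\dim(W\setminus W')<\dim X$, the set $Z_{W\setminus W'}$ has dimension less than $b-n$. The kernel is therefore zero, and the proof is complete.
\end{proof}

\section{Values of the $w$-invariant}

By an \emph{extension} of an admissible pair $(X,A)$ we mean a dominant morphism of varieties $Y\to X$ such that $(Y,A)$ is admissible. We construct two kinds of extensions. The first shortens a sum of squares, and the second provides a null family of small rank.

\begin{lemma}\label{6p1}
Let $(X,A)$ be an admissible pair, let $s$ be a nonzero sum of squares in $K=\Q(X)$, and let $m\ge n$ be an integer. Then there is an extension $Y\to X$ such that $s$ is a sum of $m$ squares in $\Q(Y)$, and every anisotropic form of dimension at most $m$ over $K$ stays anisotropic over $\Q(Y)$.
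\end{lemma}
\begin{proof}
Write $s=c_1^2+\dots+c_r^2$. By Lemma~\ref{3p4}\,(2), we may assume that $(c_1:\dots:c_r)$ is a morphism $X\to\PP^{r-1}$. Consider
\[
\Sigma=\{(y:z)\in\PP^{m+r-1}\mid y_1^2+\dots+y_m^2=z_1^2+\dots+z_r^2\neq0\}\,.
\]
The projection $\Sigma\to\PP^{r-1}$, $(y:z)\mapsto(z)$, is smooth. On real points it is a locally trivial bundle of spheres of dimension $m-1\ge n-1$.

Put $Y=X\times_{\PP^{r-1}}\Sigma$. This scheme is smooth over $X$, and its generic fiber is the irreducible affine quadric $y_1^2+\dots+y_m^2=s$. So $Y$ is a variety and $Y\to X$ satisfies $(\ast)$. The result follows from Lemmas~\ref{5p2} and~\ref{2p5}.
\end{proof}

\begin{lemma}\label{6p2}
Let $(X,A)$ be an admissible pair, let $\psi$ be a weakly isotropic form over $K=\Q(X)$, and let $M\ge1$ be an integer. Then there is an extension $Y\to X$ such that $\psi$ has a null family of rank at most $n$ over $\Q(Y)$, and every anisotropic form of dimension at most $M$ over $K$ stays anisotropic over $\Q(Y)$.
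\end{lemma}
\begin{proof}
If $\psi$ is isotropic, take $Y=X$. Otherwise let $a_1,\dots,a_r$ be a null family of $\psi$ and let $B\in\Sym_r(K)$ be its Gram matrix. Then $B\neq0$ and $\tr B=0$. By Lemma~\ref{3p4}\,(2), we may assume that $B$ defines a morphism $X\to\PP(\Sym_r)$. For $x\in X(\R)$, the point $B(x)$ is represented by a nonzero real symmetric matrix of trace zero. Such a matrix has a positive and a negative eigenvalue.

Take variables $y_{kl}$, for $1\le k\le n$ and $1\le l\le M$, and put
\[
\sigma_k=1+y_{k1}^2+\dots+y_{kM}^2\,.
\]
Let $X'\subseteq X\times\A^{nM}$ be the open subset where $\sigma_1\cdots\sigma_n\neq0$. It contains all the real points, so $(X',A)$ is admissible by Lemma~\ref{3p4}\,(1). The block diagonal matrix
\[
\Psi=\mathrm{diag}(\sigma_1B,\dots,\sigma_nB)
\]
defines a morphism $X'\to\PP(\Sym_{nr})$ to which Proposition~\ref{5p3} applies. Let $Y\to X'$ be the resulting morphism. By Lemma~\ref{5p2}, the composite $Y\to X$ is an extension.

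To describe $L=\Q(Y)$, let $u_k=(u_{k1},\dots,u_{kr})^t$, for $1\le k\le n$, be vectors of variables. Put
\[
b_k=u_k^tBu_k\,,\qquad G=\sigma_1b_1+\dots+\sigma_nb_n\in K[y,u]\,.
\]
As a polynomial in $y$ over $K(u)$, the homogenization of $G$ is the nondegenerate form
\[
\rho=\dgf{b_1+\dots+b_n}\;\bot\; M\times\dgf{b_1,\dots,b_n}\,,
\]
of dimension $nM+1\ge3$. So $G$ is irreducible over $K(u)$. The $b_k$ have no common factor, hence $G$ is irreducible in $K[y,u]$. By construction $L$ is the function field of the hypersurface $G=0$ over $K$, and therefore
\[
L=K(u)(\rho)\,.
\]
Since $\dim\rho>2M$, the assertion about anisotropic forms follows from (\ref{2p4})\,(2).

Finally, the vectors $v_k=\sum_iu_{ki}a_i$ are nonzero over $L$, because the $u_{ki}\in L$ are algebraically independent over $K$. They satisfy $\sum_k\sigma_k\psi(v_k)=G=0$ in the real field $L$. By Lemma~\ref{2p2}\,(2), $\psi_L$ has a null family of rank at most $n$.
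\end{proof}

\begin{thm}\label{6p3}
Let $n,m\in\{2,3,\dots\}\cup\{\infty\}$. There is a real field $K$ with $w(K)=n$ and $p(K)=m$ if and only if $n\le m$. In that case $K$ may be chosen countable.
\end{thm}
\begin{proof}
The condition is necessary by Lemma~\ref{2p3}. For $n=m=\infty$, take $K=\Q(x_1,x_2,\dots)$ and use Corollary~\ref{3p6} and Lemma~\ref{2p3}. Assume from now on that $n$ is finite and $n\le m$.

For $r\ge2$, let $\theta_r$ denote an $r$-dimensional form
\[
(r-1)\times\dgf{1}\;\bot\;\dgf{-(1+z_1^2+\dots+z_{r-1}^2)}\,,
\]
where $z_1,\dots,z_{r-1}$ are new variables adjoined to a real field. It is anisotropic by (\ref{2p4})\,(1), and every extension field over which it stays anisotropic has Pythagoras number at least $r$.

We construct a tower $\cdots\to X_1\to X_0$ of extensions of admissible pairs, with function fields $K_0\subseteq K_1\subseteq\cdots$, together with finite sets $\Theta_0\subseteq\Theta_1\subseteq\cdots$ of forms such that the members of $\Theta_i$ are defined and anisotropic over $K_i$. If $m<\infty$, start with $X_0=S\times\A^{m-1}$ and $\Theta_0=\{\theta_m\}$. If $m=\infty$, start with $X_0=S$ and $\Theta_0=\emptyset$. In both cases $A$ is the projection to $S$.

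Call a \emph{task} over $K_i$ a weakly isotropic diagonal form over $K_i$ or, when $m<\infty$, a nonzero sum of squares in $K_i$. As soon as $K_i$ is constructed, we enumerate its countably many tasks. Fix a surjection $i\mapsto(\alpha(i),\beta(i))$ from $\N$ onto $\N\times\N$ with $\alpha(i)\le i$. In passing from $X_i$ to $X_{i+1}$ we treat the task number $\beta(i)$ over $K_{\alpha(i)}$, regarded over $K_i$, as follows.

\medskip

\noindent{\bf Case 1.} $m<\infty$.

Apply Lemma~\ref{6p1} if the task is a sum of squares, and Lemma~\ref{6p2} with $M=m$ if it is a form. In either case $\theta_m$ stays anisotropic, and we put $\Theta_{i+1}=\{\theta_m\}$.

\medskip

\noindent{\bf Case 2.} $m=\infty$.

First pass to $X_i\times\A^{i+1}$, and let $\Theta_{i+1}$ consist of $\Theta_i$ and the form $\theta_{i+2}$ in the new variables. Then apply Lemma~\ref{6p2} to the task, with $M$ the largest dimension of a form in $\Theta_{i+1}$.

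\medskip

Let $K=\bigcup_iK_i$. It is a countable real field over which all the forms in $\bigcup_i\Theta_i$ are anisotropic. Hence $p(K)\ge m$. A nonzero sum of squares in $K$ is already a sum of squares in some $K_i$. If $m<\infty$, it has been treated as a task, so it is a sum of $m$ squares in $K$. Thus $p(K)=m$.

In the same way, every weakly isotropic form over $K$ is isometric to a diagonal form which is defined and weakly isotropic over some $K_i$. It therefore has a null family of rank at most $n$ over $K$, and $w(K)\le n$ by Lemma~\ref{2p2}\,(1). Finally, the $n$-dimensional form $\vp_A$ is minimal weakly isotropic over every $K_i$ by Theorem~\ref{3p5}, hence over $K$. So $w(K)=n$.
\end{proof}

\begin{remark}\label{6p4}
For $n=m<\infty$ the construction becomes much shorter. It is enough to use the sphere bundles of Lemma~\ref{6p1}. They give $p(K)\le n$, while Theorem~\ref{3p5} gives $w(K)\ge n$, and so $w(K)=p(K)=n$ by Lemma~\ref{2p3}. This argument needs neither Proposition~\ref{5p3} nor the results quoted in (\ref{2p4}). In particular, it gives a topological proof of Hoffmann's theorem \cite{Hof99} that every integer $n\ge2$ is the Pythagoras number of a real field.
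\end{remark}

\end{document}
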